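\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newcommand\la{\lambda}
\newcommand\vL{\varLambda}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\Bm{\mathbf m}
\newcommand\Ba{\mathbf a}
\newcommand\Bg{\mathbf g}
\newcommand\BE{\mathbf E}
\newcommand\BF{\mathbf F}
\newcommand\CA{\mathcal A}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CS{\mathcal S}
\newcommand\CU{\mathcal U}
\newcommand\CL{\mathcal L}
\newcommand\FS{\mathfrak S}
\newcommand\Sc{\mathscr S}
\newcommand\He{\mathscr H}
\newcommand\wh{\widehat}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\pr{\operatorname{pr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\dec[1]{\big\langle #1\big\rangle\,}
\newcommand\qb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{thm}{Theorem}[section]
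\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm. }}
\def\remarks{\refstepcounter{thm}\par\medskip\noindent\textbf{Remarks \thethm. }}
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\allowdisplaybreaks

\begin{document}
\title[Explicit presentations of cyclotomic $q$-Schur algebras]
{Explicit presentations of cyclotomic $q$-Schur algebras over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the cyclotomic $q$-Schur algebra $\Sc_{n,r}(\Bm)$ by generators of Chevalley type and finitely many relations, all in closed form. The ground ring, the parameters and the numbers of rows $\Bm$ are arbitrary. When $[n]!$ is invertible, we also obtain a shorter presentation without divided powers.
\end{abstract}
\maketitle

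\setcounter{section}{-1}
\section{Introduction}

Let $R$ be a commutative ring, and let $\He_{n,r}$ be the Ariki--Koike algebra over $R$ with parameters $q\in R^\times$ and $Q_1,\dots,Q_r\in R$. For $\Bm=(m_1,\dots,m_r)$, the cyclotomic $q$-Schur algebra $\Sc_{n,r}(\Bm)$ of \cite{DJM} is the endomorphism algebra of a sum of permutation modules, one for each $r$-composition of $n$ whose $k$-th component has $m_k$ parts. Our aim is to write down defining relations for this algebra, with no assumption on $R$, on the parameters or on $\Bm$.

For $r=1$ and $R=\QQ(q)$, this was done by Doty and Giaquinto \cite{DG}. For $r>1$, Wada \cite[Theorem 7.16]{W1} gave a presentation with generators $E_i,F_i,1_\la$. It is subject to three restrictions. The ground ring is the field $\QQ(q,Q_1,\dots,Q_r)$, and the integral form is described only as a subalgebra. All the $m_k$ are equal to $n$. Finally, the relation for $E_iF_i-F_iE_i$ contains non-commutative polynomials which are shown to exist \cite[Lemma 7.2]{W1} but are not given by a formula.

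Later work has gone in two directions. In \cite{W2} and \cite{W3}, Wada obtained $\Sc_{n,r}(\Bm)$, for large $\Bm$, as a quotient of a $(q,\mathbf Q)$-current algebra and of a shifted quantum affine algebra \cite{FT}. These algebras have explicit relations, but the results give surjections and not presentations. On the other hand, Shen, Song and Wang \cite{SSW} gave an integral presentation by web diagrams, for invertible $Q_k$. Their objects are multicompositions with any number of parts, and their generators change the number of parts. Thus, for small $\Bm$, they describe $\Sc_{n,r}(\Bm)$ only as an idempotent truncation of a larger algebra.

A small number of rows is also the difficult case for affine Schur algebras with $m$ rows and degree $n$. Presentations over $\QQ(q)$ are given in \cite{DGr} for $m>n$ and in \cite{DDF} for $m=n$, and the case $q=1$ over $\QQ$ is treated in \cite{FL}. For the degenerate affine Schur algebra, Brundan and Ivanov \cite{BI} found the kernel of the map from the Yangian when $m>n$, and stated a conjecture for $m\le n$.

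Our main result, Theorem \ref{main}, removes all three restrictions. It presents $\Sc_{n,r}(\Bm)$, for every $R$, all parameters and every non-zero $\Bm\in\ZZ_{\ge0}^r$, by the idempotents $1_\la$, the divided powers $E_i^{(a)},F_i^{(a)}$, and commuting elements $H_j^{(t)}$. The latter are the elementary symmetric polynomials in the Jucys--Murphy elements of the $j$-th row. If all the $m_k$ are positive, the $H_j^{(t)}$ are eliminated by an explicit recursion, and only the divided powers and the idempotents remain. If $[n]!$ is invertible, as in \cite{W1}, the divided powers are unnecessary and the relations become short ones of Drinfeld type.

The relations come from Lusztig's formulas for $E_i^{(a)}F_i^{(b)}$ and $E_i^{(a)}E_{i+1}^{(b)}E_i^{(c)}$ (see \cite{L}) on replacing the Gaussian binomial coefficients by Hall--Littlewood functions of a difference of alphabets. The first of the resulting formulas is a $q$-analogue of Garland's identity \cite{Ga}; a related straightening identity appears in \cite{GT}. We borrow several ideas. The monomials and their triangularity are modelled on \cite{BLM}, and the use of vanishing weight spaces on \cite{DG}. The polynomial representation, and the passage to a cyclotomic quotient by killing the objects with a non-empty extra component, are as in \cite{MS} and \cite{SSW}. The only result on cyclotomic $q$-Schur algebras that we assume is the basis theorem of \cite{DJM}.

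The plan is the following. In \S1 we prove an identity for Hall--Littlewood functions. In \S2 we define an algebra $\wh\CS$ by generators and relations, and in \S3 we find a spanning set for it. After a review in \S4, we realize $\wh\CS$ by means of the affine Hecke algebra in \S5. In \S6 we determine the kernel of the map from $\wh\CS$ to $\Sc_{n,r}(\Bm)$ and prove the main theorem.

\section{Symmetric functions}

\para
We write $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$ for $k\ge0$, and $[-k]=-[k]$. The factorials $[k]!$ and the Gaussian binomial coefficients $\qb Nt$ ($N\in\ZZ$, $t\ge0$) are the usual elements of $\ZZ[q,q^{-1}]$. Let $\Sym=R[e_1,e_2,\dots]$ be the ring of symmetric functions, and $\Sym_t$ the ring of symmetric polynomials in $t$ variables. Let $h_k$ be the complete symmetric function, $S_\kappa$ the Schur function, and $P_\kappa$ the Hall--Littlewood function with parameter $q^{-2}$. The $P_\kappa$ with $\ell(\kappa)\le t$ form a basis of $\Sym_t$, and $P_{(1^k)}=e_k$ \cite[III.2]{M1}.

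An \emph{alphabet} $A$ in a commutative $R$-algebra consists of an integer $|A|$, its size, and a power series $e(A;z)=1+\sum_{k\ge1}e_k(A)z^k$. Thus $f(A)$ is defined for $f\in\Sym$. Alphabets form an abelian group, in which sizes are added and series are multiplied. For a scalar $c$, the alphabet $cA$ has size $|A|$ and series $e(A;cz)$. We call $A$ \emph{proper} if $|A|\ge0$ and $e_k(A)=0$ for $k>|A|$. A finite set of variables is a proper alphabet. If $f\in\Sym_t$ and $W$ is proper, then $f(W+\bullet)$ denotes the symmetric polynomial in the remaining $t-|W|$ variables. For a polynomial $p$ in one variable, we put $p(W)=\prod_{x\in W}p(x)$.

We will use the Schubert basis in the following form. If $Y,Y'$ are disjoint sets of $a$ and $c$ variables, then
\begin{equation}\label{schubert}
\Sym_a(Y)\otimes\Sym_c(Y')=\sum_{\kappa\subset(c^a)}\Sym_{a+c}(Y+Y')\,S_\kappa(Y).
\end{equation}

\para
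For an alphabet $A$ and $\omega\in\Sym_t$, we define $\Psi_t(\omega;A)$ by linearity in $\omega$ and
\begin{equation}\label{Psi}
\Psi_t(P_\kappa;A)=q^{\ell(|A|-t)}\qb{|A|-\ell}{t-\ell}\,P_\kappa(A)
\qquad(\ell=\ell(\kappa)\le t).
\end{equation}
In particular $\Psi_t(1;A)=\qb{|A|}t$. We allow $\omega$ to have coefficients in a larger ring, and we put $\Psi_t=0$ for $t<0$. Let $\overline\Psi_t$ be defined in the same way with $q^{-1}$ in place of $q$ throughout.

Identities between rational functions are understood with $q$ an indeterminate. For sets of variables, put
\[
\zeta(A,B)=\prod_{x\in A,\ y\in B}\frac{q^{-1}x-qy}{x-y}.
\]
If $A$ is a set of variables, the definition of $P_\kappa$ by symmetrization \cite[III.1--2]{M1} gives
\begin{equation}\label{shuffle}
\Psi_t(\omega;A)=\sum_{W\subset A,\ |W|=t}\omega(W)\,\zeta(A-W,W).
\end{equation}
The same holds for $\overline\Psi_t$ with $\zeta(W,A-W)$. In particular $\sum_{u\in A}\zeta(u,A-u)=[\,|A|\,]$.

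\begin{lem}\label{master}
Let $U,V$ be disjoint sets of variables and $\omega\in\Sym_t$. For $W\subset V$, put $c_W=\zeta(W,V-W)\zeta(U,W)$ and $A_W=U-W-q^2(V-W)$. Then
\[
\sum_{W\subset U,\ |W|=t}\omega(W)\,\zeta(U-W,W)\,\zeta(W,V)
=\sum_{W\subset V}c_W\,\Psi_{t-|W|}\big(\omega(W+\bullet);A_W\big).
\]
\end{lem}

\begin{proof}
Denote the left side by $\Sigma_t(\omega;U,V)$. The case $t=0$ is trivial. Let $t=1$ and $A=U-q^2V$. The function $\zeta(U,z)\zeta(z,V)$ takes the value $q^{-|A|}$ at $z=0$. By \cite[III (2.10)]{M1}, its expansion at infinity is
$q^{|A|}\big(1+(1-q^{-2})\sum_{k\ge1}P_{(k)}(A)z^{-k}\big)$.
The residue theorem for $\omega(z)\zeta(U,z)\zeta(z,V)\,dz/z$ now gives
\begin{equation}\label{t1}
\Psi_1(\omega;U-q^2V)=\Sigma_1(\omega;U,V)-\sum_{v\in V}\omega(v)\,\zeta(v,V-v)\,\zeta(U,v),
\end{equation}
which is the assertion for $t=1$.

Next, let $A$ be any alphabet, $W$ a set of variables and $\eta\in\Sym_p$. Define $\eta'\in\Sym_{p-1}$ by $\eta'(B)=\Psi_1(\eta(B+\bullet);A-B-q^2W)$. We claim that
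\begin{equation}\label{aux}
\Psi_{p-1}(\eta';A)+\sum_{v\in W}\zeta(v,W-v)\,\Psi_p(\eta;A+v)=[\,p+|W|\,]\,\Psi_p(\eta;A).
\end{equation}
Both sides are symmetric functions of $A$ whose coefficients are Laurent polynomials in $q^{|A|}$. So we may assume that $A$ is a large set of variables. By \eqref{shuffle} and \eqref{t1}, the first term is the sum, over $B\subset A$ with $|B|=p-1$, of $\zeta(A-B,B)$ times
\[
\sum_{u\in A-B}\eta(B+u)\zeta(A-B-u,u)\zeta(u,W)-\sum_{v\in W}\eta(B+v)\zeta(v,W-v)\zeta(A-B,v).
\]
Expand the second term of \eqref{aux} by \eqref{shuffle}. The summands containing $\eta(B+v)$ cancel, and there remains
\[
\sum_{I\subset A,\ |I|=p}\eta(I)\,\zeta(A-I,I)\sum_{u\in I+W}\zeta(u,I+W-u).
\]
This proves \eqref{aux}.

Now let $t\ge2$. Splitting off one element of $W$ and using \eqref{t1}, we get
\begin{align*}
[t]\,\Sigma_t(\omega;U,V)
&=\sum_{B\subset U,\ |B|=t-1}\zeta(U-B,B)\,\zeta(B,V)\,\Sigma_1(\omega(B+\bullet);U-B,V)\\
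&=\Sigma_{t-1}(\omega^\flat;U,V)+\sum_{v\in V}\zeta(v,V-v)\,\zeta(U,v)\,\Sigma_{t-1}(\omega(v+\bullet);U,V-v),
\end{align*}
where $\omega^\flat(B)=\Psi_1(\omega(B+\bullet);U-B-q^2V)$. Apply the induction hypothesis to each $\Sigma_{t-1}$, and in the last sum adjoin $v$ to the subset of $V-v$ which appears. The terms belonging to a given $W\subset V$ add up to $c_W$ times the left side of \eqref{aux}, with $p=t-|W|$, $\eta=\omega(W+\bullet)$ and $A=A_W$. Division by $[t]$ finishes the proof.
\end{proof}

\para\label{DL}
Let $s_k=(k,k+1)\in\FS_a$. The Iwahori--Hecke algebra of $\FS_a$, with $(T_k-q)(T_k+q^{-1})=0$, acts on $R[L_1,\dots,L_a]$ by
\begin{equation}\label{DLop}
T_k\cdot p=qp+(q^{-1}L_{k+1}-qL_k)\,\frac{p-s_k(p)}{L_k-L_{k+1}}.
\end{equation}
Let $w_0$ be the longest element. By \cite[\S5.5]{M2},
\begin{equation}\label{symm}
\sum_{w\in\FS_a}q^{\ell(w)-\ell(w_0)}\,T_w\cdot p=\sum_{w\in\FS_a}w\Big(p\prod_{k<l}\zeta(L_k,L_l)\Big).
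\end{equation}
In particular, the left side is a symmetric polynomial.

\section{Algebra $\wh\CS$}

\para\label{gens}
Fix $n,m\ge1$ and monic polynomials $\pi_1,\dots,\pi_{m-1}\in R[x]$. Let $\vL\subset\ZZ^m$ be the set of compositions of $n$ with $m$ parts, and let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. The $R$-algebra $\wh\CS$ has the generators
\[
1_\la\ \ (\la\in\vL),\qquad E_i^{(a)},\ F_i^{(a)}\ \ (1\le i<m,\ 1\le a\le n),\qquad H_j^{(t)}\ \ (1\le j\le m,\ 1\le t\le n).
\]
A superscript $0$ gives $1$, a superscript greater than $n$ gives $0$, and $1_\la=0$ for $\la\in\ZZ^m\setminus\vL$. Put $H_j(z)=\sum_{t\ge0}H_j^{(t)}z^t$. The defining relations are (R1)--(R7). The first four are as follows.
\begin{itemize}
\item[(R1)] $1_\la1_\mu=\delta_{\la\mu}1_\la$, \ $\sum_\la1_\la=1$, \ $E_i^{(a)}1_\la=1_{\la+a\alpha_i}E_i^{(a)}$, \ $F_i^{(a)}1_\la=1_{\la-a\alpha_i}F_i^{(a)}$, for $\la,\mu\in\ZZ^m$.
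\item[(R2)] The $H_j^{(t)}$ commute with each other and with the $1_\la$, and $H_j^{(t)}1_\la=0$ for $t>\la_j$.
\item[(R3)] $E_i^{(a)}$ and $F_i^{(a)}$ commute with $H_i(z)H_{i+1}(z)$, and with $H_j(z)$ for $j\ne i,i+1$. The series $H_i(z)E_i^{(a)}H_i(z)^{-1}$ and $H_i(z)^{-1}F_i^{(a)}H_i(z)$ are polynomials of degree at most $a$.
\item[(R4)] $E_i^{(a)}F_j^{(b)}=F_j^{(b)}E_i^{(a)}$ for $i\ne j$. For $|i-j|\ge2$, $E_i^{(a)}$ commutes with $E_j^{(b)}$, and $F_i^{(a)}$ commutes with $F_j^{(b)}$.
\end{itemize}
Since $H_i(z)$ has degree at most $n$, it is enough to impose (R3) on the coefficients of $z^k$ with $k\le2n$.

\para\label{deco}
The other relations need some notation. Let $\CS^0$ be the commutative subalgebra generated by the $1_\la$ and the $H_j^{(t)}$. A \emph{word} is a product $\Bg=G_1\cdots G_l$ of \emph{letters} $E_i^{(a)},F_i^{(a)}$, and its \emph{length} is the sum of the superscripts. Elements of $\CS^0$ can be inserted in the $l+1$ gaps of $\Bg1_\la$. For $\theta\in(\CS^0)^{\otimes(l+1)}$, let $\dec\theta\Bg1_\la$ be the image of $\theta$ under
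\[
g_0\otimes\dots\otimes g_l\longmapsto g_0G_1g_1\cdots G_lg_l1_\la .
\]
We call $\theta$ a \emph{decoration}. Two decorations are identified if their difference generates an ideal which is mapped to zero.

Each gap has a weight $\nu$, by (R1). Its $j$-th \emph{row} is the alphabet of size $\nu_j$ whose series is $H_j(z)$, placed in that gap. Rows are proper by (R2). The rows of the rightmost gap are always denoted by $X_1,\dots,X_m$. The \emph{alphabet of a letter} $E_i^{(a)}$ is the $i$-th row on its left minus the $i$-th row on its right. For $F_i^{(a)}$ we take the opposite difference. We write $E_i^{(a)}[Y]$ or $F_i^{(a)}[Y]$ to give this alphabet the name $Y$. For example,
\[
\dec{e_1(Y)}E_i^{(a)}[Y]=H_i^{(1)}E_i^{(a)}-E_i^{(a)}H_i^{(1)}.
\]
Relation (R3) says that $Y$ is proper of size $a$, that $E_i^{(a)}$ moves $Y$ from row $i+1$ to row $i$, and that $F_i^{(a)}$ moves $Y$ from row $i$ to row $i+1$. Hence every decoration is a polynomial in symmetric functions of the $X_j$ and of the alphabets of the letters.

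Let $Y^{(i)}$ be the sum of the alphabets of the letters $E_i^{(*)}$ in $\Bg$, minus the sum of those of the letters $F_i^{(*)}$. It is the difference between the sums of the first $i$ rows in the two extreme gaps. A decoration which depends only on the $X_j$ and the $Y^{(i)}$ will be called \emph{outer}. It acts through multiplications by $\CS^0$ on the two sides, in a way which does not depend on the word. Therefore \emph{a linear relation among decorated words remains true when all its decorations are multiplied by the same outer decoration}. For instance, (R4) holds with arbitrary decorations.

\para\label{rels}
The remaining relations are the following. Here $0\le a,b,c\le n$, $\la\in\vL$, and $f\in\Sym_a$ runs over the Schur polynomials $S_\kappa$ with $\kappa\subset(n^a)$.
\begin{align*}
\tag{R5}
&\dec{f(Y)}E_i^{(a)}[Y]\,E_i^{(c)}=\dec{\Psi_a(f;Y)}E_i^{(a+c)}[Y],\\[2mm]
\tag{R6}
&\dec{f(Y)}E_i^{(a)}[Y]\,E_{i+1}^{(b)}\,E_i^{(c)}\\*
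&\quad=\sum_{t=0}^{\min(a,b)}\dec{\Psi_{a-t}\big(f(Z'+\bullet);\,Y-Z'-q^2Z\big)}
E_{i+1}^{(b-t)}[Z]\,E_i^{(a+c)}[Y]\,E_{i+1}^{(t)}[Z'],\\[2mm]
\tag{R7}
&\dec{f(Y)}E_i^{(a)}[Y]\,F_i^{(b)}1_\la\\*
&\quad=\sum_{t=0}^{\min(a,b)}\dec{\Psi_t\big(\pi_i(\bullet)f(Y+\bullet);\,X_i-Z-q^2(X_{i+1}-Y)\big)}
F_i^{(b-t)}[Z]\,E_i^{(a-t)}[Y]\,1_\la .
\end{align*}
We include in (R5) and (R6) their \emph{transposes}. These are obtained by reversing each word and replacing $E$ by $F$, while each letter keeps the name of its alphabet. For $f=1$ and $\pi_i=1$, the decorations on the right are the scalars $\qb{a+c}a$, $\qb{a+c-b}{a-t}$ and $\qb{\la_i-\la_{i+1}+a-b}t$ of Lusztig's formulas.

\para\label{thin}
Suppose that $[n]!$ is invertible in $R$. We define a second algebra $\wh\CS'$, with generators $1_\la$, $H_j^{(t)}$, $E_i=E_i^{(1)}$ and $F_i=F_i^{(1)}$. Put $E_{i,k}=(\ad H_i^{(1)})^k(E_i)$, so that $E_{i,k}=\dec{y^k}E_i[y]$. The relations are (R1)--(R4) for $a=b=1$, and
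\begin{align*}
\tag{T1}&E_{i,1}E_i=q^2E_iE_{i,1},\\
\tag{T2}&E_{i,1}E_{i+1}-E_iE_{i+1,1}=q^{-1}E_{i+1}E_{i,1}-qE_{i+1,1}E_i,\\
\tag{T3}&E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\qquad(|i-j|=1),\\
\tag{T4}&(E_{i,k}F_i-F_iE_{i,k})1_\la=\Psi_1\big(x^k\pi_i(x);\,X_i-q^2X_{i+1}\big)1_\la\qquad(0\le k\le n).
\end{align*}
Again (T1)--(T3) include their transposes. In $\wh\CS'$ we put $E_i^{(a)}=E_i^a/[a]!$ and $F_i^{(a)}=F_i^a/[a]!$ for $a\le n$. Then (R1)--(R4) hold for all $a,b$, so \ref{deco} applies to $\wh\CS'$.

These relations hold in $\wh\CS$. Indeed, (T1) and (T4) come from (R5) and (R7) with superscripts $1$. Relations (T2) and (T3) come from (R5) and from (R6) with $(a,b,c)=(1,1,0)$, $(1,1,1)$, $(1,2,0)$. Thus we have a homomorphism $\wh\CS'\to\wh\CS$, and by (R5) it respects divided powers.

\section{A spanning set of $\wh\CS$}

In this section we work in $\wh\CS$ or in $\wh\CS'$. Put $\CE_i^{(a)}=\CS^0E_i^{(a)}\CS^0$ and $\CE_i=\sum_{a\ge0}\CE_i^{(a)}$, and similarly for $F$.

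\begin{lem}\label{moves}
The following statements hold, and so do the transposes of {\rm(i)--(iii)}.
\begin{enumerate}
\item $\CE_i^{(a)}\CE_i^{(c)}\subset\CE_i^{(a+c)}$.
\item $\CE_i\CE_{i+1}\CE_i\subset\CE_{i+1}\CE_i\CE_{i+1}$.
\item If $k\ge0$ and $k>a-b$, then
\[
\dec{e_k(Y-Z)}E_i^{(a)}[Y]\,E_{i+1}^{(b)}[Z]\in\sum_{t<b}\CE_{i+1}^{(b-t)}\CE_i^{(a)}\CE_{i+1}^{(t)}.
\]
\item For every decoration $\theta$, the elements $\dec\theta E_i^{(a)}[Y]F_i^{(b)}[Z]1_\la$ and $\dec\theta F_i^{(b)}[Z]E_i^{(a)}[Y]1_\la$ differ by a combination of decorated words of length less than $a+b$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for $\wh\CS$]
By \eqref{schubert}, every decoration of the left side of (R5) or (R6) is a sum of outer decorations times $S_\kappa(Y)$ with $\kappa\subset(c^a)$. This gives (i) and (ii).

For (iii), take (R6) with $c=0$ and $f=e_j$. Multiply it by the outer decoration which is $(-1)^{k-j}h_{k-j}$ of the total alphabet of the letters $E_{i+1}^{(*)}$, and sum over $j$. The left side becomes the element in (iii). A term with $t=b$ occurs only if $b\le a$. Its decoration is $\Psi_{a-b}(e_k;Y-Z')$, which vanishes because $e_k=0$ in $\Sym_{a-b}$.

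For (iv), note that $Y-Z$ is outer, so we may assume that $\theta=f(Y)$ with $f\in\Sym_a$. The alphabet
\[
C=(X_i-Z)+X_{i+1}=(X_i+Y-Z)+(X_{i+1}-Y)
\]
is a sum of two rows in each of the two words. So it is proper for each word which is non-zero, and $|C|\le n$. Moreover $C+Y$ is outer. By \eqref{schubert} we may assume that $f=S_\kappa$ with $\kappa\subset(n^a)$. Now (iv) is (R7), in which the term $t=0$ has the decoration $f(Y)$.

The transposed statements have the transposed proofs.
\end{proof}

\begin{proof}[Proof for $\wh\CS'$]
For $a=b=1$, (iv) follows from (T4) as above. The general case follows by interchanging one pair of letters at a time.

For (i), it suffices to show that every decoration $p(y_1,\dots,y_a)$ of $E_i[y_1]\cdots E_i[y_a]$, $a\le n$, can be replaced by a symmetric one. By (T1), the word is killed by $(y_l-q^2y_{l+1})g$ whenever $g$ is symmetric in $y_l,y_{l+1}$. Put $L_k=y_{a+1-k}$. By \eqref{DLop}, $T_k\cdot p$ and $qp$ give the same element. Hence so do the symmetric polynomial \eqref{symm} and $[a]!\,p$.

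To prove (ii) and (iii), write $E=E_i$ and $E'=E_{i+1}$, and use $\CE,\CE'$ accordingly. Let $\mathcal B$ be the subalgebra generated by $\CS^0,E,E'$, and put $J=\CS^0E'\mathcal B$. Congruences are modulo $J$, and they may be multiplied by outer decorations. We have
\begin{equation}\label{modJ}
\dec{y-z}E[y]E'[z]\equiv0,\qquad \CE^{(1)}\CE'^{(1)}J\subset J,\qquad EE'E^{(c)}\equiv E^{(c+1)}E'.
\end{equation}
The first is (T2). The second follows from (i) and from $EE'^{(2)}\equiv0$, which is (T3). For the third, put $v_k=E^kE'E^{c+1-k}$. Then $v_0\equiv0$ and $v_{k+1}-[2]v_k+v_{k-1}=0$, so $v_{c+1}\equiv[c+1]v_1$. If $c<n$ we divide by $[c+1]!$, and if $c\ge n$ both sides are zero by (R1).

We show that $\mathcal B=\CE'\CE\CE'$, by induction on the length of a decorated word. For words in $J$ this follows from the induction hypothesis and (i). So it remains to treat $\CE^{(1)}\CE'^{(s)}\CE^{(c)}\CE'^{(t)}$. For $s=0$ we use (i), and for $s\ge2$ this space lies in $J$. For $s=1$, a decoration of $E[y]E'[z]E^{(c)}$ is a sum of outer decorations times powers of $y$, and modulo $J$ we may replace these by powers of $z$. The decoration is then outer, and the last congruence in \eqref{modJ} applies. This proves (ii).

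Let $b\le a$. Induction on $b$ using \eqref{modJ} gives $(EE')^bE^{(a-b)}\equiv[b]!\,E^{(a)}E'^{(b)}$. Multiply by the outer decoration $e_k(Y-Z)$. On the left, the variables of the two letters in each factor $EE'$ may be identified, by the first two assertions of \eqref{modJ}. The decoration becomes $e_k$ of the alphabet of $E^{(a-b)}$, which is zero. If $b>a$, then $E^{(a)}E'^{(b)}$ is congruent to a multiple of $(EE')^aE'^{\,b-a}$, which lies in $J$. In both cases the element in (iii) lies in $J$, and (iii) follows from $\mathcal B=\CE'\CE\CE'$.
\end{proof}

\para\label{normal}
A word is \emph{normal} if it has the form $\Bg=\BF_1\cdots\BF_{m-1}\,\BE_{m-1}\cdots\BE_1$, where
\[
\BE_i=E_i^{(*)}E_{i+1}^{(*)}\cdots E_{m-1}^{(*)},\qquad \BF_i=F_{m-1}^{(*)}\cdots F_{i+1}^{(*)}F_i^{(*)}
\]
with arbitrary superscripts $\ge0$. For $\Bg1_\mu$ we define alphabets $Y_{ij}$ ($1\le i,j\le m$) by three conditions: the letter $E_k^{(*)}$ of $\BE_i$ has the alphabet $\sum_{j>k}Y_{ij}$; the letter $F_k^{(*)}$ of $\BF_j$ has the alphabet $\sum_{i>k}Y_{ij}$; and $X_j=\sum_iY_{ij}$. Every decoration is a polynomial in the $e_k(Y_{ij})$.

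Put $a_{ij}=|Y_{ij}|$. The integer matrix $\Ba=(a_{ij})$ determines $\Bg1_\mu$, which we denote by $\Bg_\Ba$. Its column sums give $\mu$, and its row sums give the weight of the leftmost gap.

\begin{prop}\label{span}
Each of $\wh\CS$ and $\wh\CS'$ is spanned over $R$ by the elements $\dec\theta\Bg_\Ba$, where $\Ba$ runs over the $m\times m$ matrices of non-negative integers with sum $n$, and $\theta$ runs over the monomials in the $e_k(Y_{ij})$ with $1\le k\le a_{ij}$.
\end{prop}

\begin{proof}
Let $\CU_i$ be the subalgebra generated by $\CS^0$ and the $E_j^{(a)}$ with $j\ge i$. Put $\mathcal C_i=\CE_i\CE_{i+1}\cdots\CE_{m-1}$. By (R4) and Lemma \ref{moves} (i), (ii), we have $\mathcal C_i\CE_{m-1}\subset\mathcal C_i$, and $\mathcal C_i\CE_j\subset\CE_{j+1}\mathcal C_i$ for $i\le j<m-1$. Hence
\begin{equation}\label{Ui}
\CU_i=\CU_{i+1}\mathcal C_i=\mathcal C_{m-1}\cdots\mathcal C_{i+1}\mathcal C_i .
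\end{equation}
These rewritings preserve the length, by (R1). Together with their transposes and Lemma \ref{moves} (iv), they express any decorated word through decorated normal words of at most the same length.

Order the normal words lexicographically by the sequence of lengths of
\[
\Bg,\ \BE_1,\dots,\BE_{m-1},\ \BF_1,\dots,\BF_{m-1}.
\]
It suffices to prove the following claim. \emph{If $\theta$ is a multiple of $e_k(Y_{ij})$ with $k\ge0$ and $k>a_{ij}$, then $\dec\theta\Bg_\Ba$ is a combination of smaller decorated normal words.} The case $k=0$ disposes of the matrices with a negative entry.

Let $i<j$. If $j=m$, then $Y_{ij}$ is the alphabet of a letter, and the element is zero. Otherwise apply Lemma \ref{moves} (iii) to the letters $E_{j-1}^{(*)}E_j^{(*)}$ of $\BE_i$. In each resulting term, a letter $E_j^{(b-t)}$ with $b-t>0$ can be moved by (R4) out of $\BE_i$ into $\CU_{i+1}$, to which we apply \eqref{Ui}. This shortens $\BE_i$, and it leaves unchanged the total length and the words $\BE_1,\dots,\BE_{i-1}$. The case $i>j$ is the transpose, and there no $\BE_l$ is changed.

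Let $i=j$. By (R4) and Lemma \ref{moves} (iv), modulo shorter words we may replace $\Bg$ by
\[
(\BF_1\cdots\BF_{j-1})(\BE_{m-1}\cdots\BE_j)\cdot(\BF_j\cdots\BF_{m-1})(\BE_{j-1}\cdots\BE_1),
\]
with the same decoration. In the gap marked by the dot, the $j$-th row is
\[
X_j-\sum_{l<j}Y_{lj}-\sum_{l>j}Y_{lj}=Y_{jj}.
\]
So this decorated word is zero, by (R1) if $a_{jj}<0$ and by (R2) otherwise.
\end{proof}

\section{Review on cyclotomic $q$-Schur algebras}

\para
Let $\wh\He$ be the $R$-algebra generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to $(T_k-q)(T_k+q^{-1})=0$ for $k\ge1$. Put $L_1=T_0$ and $L_{k+1}=T_kL_kT_k$. Then $\wh\He$ is the subalgebra $\bigoplus_{w\in\FS_n}R[L_1,\dots,L_n]\,T_w$ of the affine Hecke algebra. For a polynomial $p$ and $k\ge1$, we have
\begin{equation}\label{bern}
T_k\,p=s_k(p)\,T_k+\partial_k(p),\qquad \partial_k(p)=(q-q^{-1})L_{k+1}\frac{p-s_k(p)}{L_{k+1}-L_k}.
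\end{equation}
Let $*$ be the anti-involution fixing every $T_k$. The Ariki--Koike algebra is
\[
\He_{n,r}=\wh\He\big/\big((T_0-Q_1)\cdots(T_0-Q_r)\big).
\]

\para\label{pis}
Let $\Bm\in\ZZ_{\ge0}^r$ with $m=m_1+\dots+m_r\ge1$. We regard $\la\in\vL$ as an $r$-composition, by cutting it into components with $m_1,\dots,m_r$ parts. For $0\le i\le m$, put
\begin{equation}\label{pi}
\pi_i(x)=\prod_{1\le k\le r,\ \ m_1+\dots+m_{k-1}=i}(x-Q_k).
\end{equation}
If all the $m_k$ are positive, then $\pi_0=x-Q_1$, $\pi_i=x-Q_{k+1}$ for $i=m_1+\dots+m_k$ with $k<r$, and the other $\pi_i$ are equal to $1$. From now on $\wh\CS$ and $\wh\CS'$ are formed with these polynomials.

Let $w_\la$ be the longest element of the Young subgroup $\FS_\la$. Put
\[
x_\la=\sum_{w\in\FS_\la}q^{\ell(w)-\ell(w_\la)}T_w,\qquad
u_\la=\prod_{i=1}^m\ \prod_{p\le\la_1+\dots+\la_i}\pi_i(L_p),\qquad m_\la=x_\la u_\la=u_\la x_\la .
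\]
Up to a power of $q$, $m_\la$ is the element so denoted in \cite{DJM}. It does not change when empty rows are inserted in $\la$, or when empty components are put in front of it. The cyclotomic $q$-Schur algebra is
\[
\Sc_{n,r}(\Bm)=\End_{\He_{n,r}}\Big(\bigoplus_{\la\in\vL}m_\la\He_{n,r}\Big).
\]

\begin{thm}[{\cite[Corollary 5.17, Proposition 6.3]{DJM}}]\label{DJM}
Let $\la,\mu$ be $r$-compositions of $n$, and write $\He=\He_{n,r}$. Evaluation at $m_\mu$ is an isomorphism from $\Hom_\He(m_\mu\He,m_\la\He)$ onto $m_\la\He\cap\He m_\mu$. This $R$-module is free with basis $\{b_{\mathsf S}^*\,m_\nu\,b_{\mathsf T}\}$, where $\nu$ runs over all $r$-partitions of $n$, and $\mathsf S,\mathsf T$ run over the semistandard $\nu$-tableaux of types $\la,\mu$.
\end{thm}

Here $b_{\mathsf S}=\sum q^{\ell(d(\mathfrak s))}T_{d(\mathfrak s)}$, summed over the standard tableaux $\mathfrak s$ which give $\mathsf S$. We need only know that $b_{\mathsf S}$ is a combination of the $T_w$ ($w\in\FS_n$) which is not affected by empty components, and that $b_{\mathsf S}=1$ for the unique $\mathsf S$ of shape and type $\nu$. In particular $m_\nu b_{\mathsf T}\in\He m_\mu$. The theorem also shows that $\Sc_{n,r}(\Bm)$ commutes with base change.

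\section{A realization of $\wh\CS$}

In this section $R=\CA=\ZZ[q,q^{-1},Q_1,\dots,Q_r]$, with indeterminate parameters.

\para\label{Shat}
Let $\wh\Sc_{\la\mu}$ be the set of maps $m_\mu\wh\He\to m_\la\wh\He$ which are given by left multiplication by an element of $\wh\He$. Evaluation at $m_\mu$ identifies it with $m_\la\wh\He\cap\wh\He m_\mu$. Composition makes $\wh\Sc=\wh\Sc(\Bm)=\bigoplus_{\la,\mu\in\vL}\wh\Sc_{\la\mu}$ an algebra, and $*$ induces an anti-involution of it.

Suppose that $\la$ and $\mu=\la+a\alpha_i$ lie in $\vL$. Put $p=\la_1+\dots+\la_i$ and $Y=\{L_{p+1},\dots,L_{p+a}\}$, so that $u_\mu=\pi_i(Y)u_\la$. Let $\FS_\nu=\FS_\la\cap\FS_\mu$. We have $x_\la=d_\la x_\nu$ and $x_\mu=d_\mu x_\nu$, where $d_\la$ and $d_\mu$ are sums over distinguished coset representatives in which the longest $T_w$ has coefficient $1$. Then
\[
d_\mu\pi_i(Y)\,m_\la=m_\mu d_\la^*,\qquad d_\la m_\mu=(m_\mu d_\la^*)^*.
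\]
So left multiplication by $d_\mu\pi_i(Y)$ lies in $\wh\Sc_{\mu\la}$, left multiplication by $d_\la$ lies in $\wh\Sc_{\la\mu}$, and $*$ interchanges the two.

\begin{prop}\label{hom}
There is a homomorphism $\wh\Phi:\wh\CS\to\wh\Sc$ which sends $1_\la$ to the identity of $m_\la\wh\He$, and which sends $E_i^{(a)}1_\la$, $F_i^{(a)}1_\mu$ and $H_j^{(t)}1_\la$ to the left multiplications by $d_\mu\pi_i(Y)$, by $d_\la$, and by $e_t$ of the $L_k$ in the $j$-th block of $\la$, respectively.
\end{prop}

\begin{proof}
Relations (R1) and (R2) are clear. Polynomials invariant under $\FS_\mu$ commute with $d_\mu$, and similarly for $\la$. This gives (R3), and it shows that the letters decorated by $f(Y)$ go to $d_\mu\pi_i(Y)f(Y)$ and $d_\la f(Y)$. The transposed relations follow from the others by applying $*$.

The algebra $\wh\He$ acts faithfully on $\CA[L_1,\dots,L_n]$, through multiplication by the $L_k$ and the operators \eqref{DLop}. If $\xi\in\wh\He$ kills all $\FS_\la$-invariant polynomials, then $\xi x_\la=0$ by \eqref{symm}, and so $\xi m_\la=0$. It therefore suffices to check the other relations on invariant polynomials $\phi$. Write $X_1',\dots,X_m'$ for the blocks of variables of the target weight, and display only the blocks which change. By \eqref{symm}, the letters decorated by $f$ act by
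\begin{align}
E_i^{(a)}:\ \phi&\longmapsto\sum_{Y\subset X_i',\ |Y|=a}\pi_i(Y)f(Y)\,\zeta(X_i'-Y,Y)\,\phi(X_i'-Y,\,X_{i+1}'+Y),\label{Eop}\\
F_i^{(b)}:\ \phi&\longmapsto\sum_{Z\subset X_{i+1}',\ |Z|=b}f(Z)\,\zeta(Z,X_{i+1}'-Z)\,\phi(X_i'+Z,\,X_{i+1}'-Z).\label{Fop}
\end{align}

In (R4), the two summations interact only for $E_i^{(a)}[Y]$ and $F_{i-1}^{(b)}[Z]$. In either order we sum over disjoint $Y,Z\subset X_i'$, with the coefficient $\pi_i(Y)\zeta(Z,Y)\zeta(U,Y)\zeta(Z,U)$, where $U=X_i'-Y-Z$. Relation (R5) is \eqref{shuffle}.

Both sides of (R6) are sums of multiples of
\[
\phi(X_i'-Y,\ X_{i+1}'+U-V,\ X_{i+2}'+D+V),
\]
where $Y=D+U\subset X_i'$ has $a+c$ elements, $V\subset X_{i+1}'$, and $|D|+|V|=b$. On the left side, the three letters carry $D+W$, $D+V$ and $U-W$, with $W\subset U$. On the right side, they carry $V-W$, $Y$ and $D+W$, with $W\subset V$. Remove the common factor
\[
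\pi_i(Y)\,\pi_{i+1}(D+V)\,\zeta(X_i'-Y,Y)\,\zeta(X_{i+1}'-V,D+V)\,\zeta(U,D).
\]
The two coefficients are then the two sides of Lemma \ref{master}, for $t=a-|D|$ and $\omega=f(D+\bullet)$. If $|D|>a$, both are zero.

Both sides of (R7) are sums of multiples of $\phi(U+Z_0,V+Y_0)$, where $X_i'=U+Y_0$, $X_{i+1}'=V+Z_0$, $|Y_0|=a-s$ and $|Z_0|=b-s$. The letters $E$ and $F$ carry $Y_0+W$ and $Z_0+W$, with $W\subset U$ on the left side and $W\subset V$ on the right side. On the right, $X_i-Z=U-W$ and $X_{i+1}-Y=V-W$. Remove the common factor $\pi_i(Y_0)\zeta(U+Z_0,Y_0)\zeta(Z_0,V)$. The two coefficients are then the two sides of Lemma \ref{master}, for $t=s$ and $\omega=\pi_i(\bullet)f(Y_0+\bullet)$.
\end{proof}

\para
Let $\Ba$ be a non-negative matrix with row sums $\la$ and column sums $\mu$. The permutations which send $a_{ij}$ elements of the $j$-th block of $\mu$ into the $i$-th block of $\la$, for all $i,j$, form a double coset in $\FS_\la\backslash\FS_n/\FS_\mu$. Let $w_\Ba$ be its longest element. It sends these $a_{ij}$ elements from one interval onto another, reversing their order. Let $\mathsf Y_{ij}$ be the set of the $L_k$ with $k$ in the second interval. Put
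\[
u_\Ba=\prod_{i,j}\ \prod_{l=\min(i,j)}^m\pi_l(\mathsf Y_{ij}),\qquad \Sym_\Ba=\bigotimes_{i,j}\Sym_{a_{ij}}(\mathsf Y_{ij}).
\]

\begin{lem}\label{lead}
Let $\xi=\sum_w\xi_wT_w\in m_\la\wh\He\cap\wh\He m_\mu$, with polynomial coefficients $\xi_w$. Let $w$ have maximal length subject to $\xi_w\ne0$. Then $w=w_\Ba$ for some $\Ba$, and $\xi_w\in u_\Ba\Sym_\Ba$.
\end{lem}

\begin{proof}
We have $T_k\xi=q\xi$ for $s_k\in\FS_\la$, and $\xi T_l=q\xi$ for $s_l\in\FS_\mu$. By \eqref{bern} and the maximality of $w$, this forces $s_kw<w$ and $ws_l<w$. So $w=w_\Ba$ for some $\Ba$.

Suppose that $L_k,L_{k+1}\in\mathsf Y_{ij}$. Then $s_kw=ws_l$ with $s_l\in\FS_\mu$. Compare the coefficients of $T_{s_kw}$ in the two equations above. We get $\xi_w=q\xi_{s_kw}$ and $s_k(\xi_w)+\partial_k(\xi_{s_kw})=q\xi_{s_kw}$. Hence
\[
\big(\xi_w-s_k(\xi_w)\big)\,\frac{q^{-2}L_{k+1}-L_k}{L_{k+1}-L_k}=0,
\]
and so $\xi_w\in\Sym_\Ba$.

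Since $\xi\in u_\la\wh\He\cap\wh\He u_\mu$, the polynomial $\xi_w$ is divisible by $u_\la$ and by $w(u_\mu)$. For $L_k\in\mathsf Y_{ij}$, it is therefore divisible by $\prod_{l\ge\min(i,j)}\pi_l(L_k)$. These are monic polynomials in distinct variables, so their product $u_\Ba$ divides $\xi_w$.
\end{proof}

\begin{thm}\label{affine}
The map $\wh\Phi$ is an isomorphism, and the elements in Proposition \ref{span} form an $\CA$-basis of $\wh\CS$.
\end{thm}

\begin{proof}
We claim that, for the elements in Proposition \ref{span},
\begin{equation}\label{tri}
\wh\Phi\big(\dec\theta\Bg_\Ba\big)(m_\mu)=u_\Ba\,\theta(\mathsf Y)\,T_{w_\Ba}+\sum_{\ell(w)<\ell(w_\Ba)}\xi_wT_w,
\end{equation}
where $\theta(\mathsf Y)$ is obtained by substituting $\mathsf Y_{ij}$ for $Y_{ij}$.

The left side is a product of polynomials, of elements $d$ as in \ref{Shat}, and of $x_\mu$. Keep only the longest $T_w$ in each factor, and draw the product of these permutations with $n$ strands, starting from the rightmost factor. The factor $x_\mu$ reverses each row. The letter $E_k^{(a)}$ takes the first $a$ strands of row $k+1$ across all the strands of row $k$. The letter $F_k^{(a)}$ takes the last $a$ strands of row $k$ across all the strands of row $k+1$. Thus $\BE_i$ picks up $a_{ij}$ strands in each row $j>i$ and brings them to the beginning of row $i$. Likewise $\BF_j$ picks up strands at the end of row $j$ and leaves $a_{ij}$ of them in each row $i>j$. As $\Ba$ is non-negative, the strands picked up have not been moved by an earlier letter.

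A strand moved by $\BE_i$ crosses only strands which have not yet been moved and lie in earlier rows. A strand moved by $\BF_j$ has stayed in row $j$ until then, and it crosses only strands which have always been in rows after the $j$-th. Hence no two strands cross twice, and the lengths add. By \eqref{bern}, the product of the longest terms gives the unique longest term of the left side of \eqref{tri}. Its permutation lies in the double coset of $\Ba$, so it is $w_\Ba$ by Lemma \ref{lead}.

In this term, $Y_{ij}$ becomes the set of strands going from row $j$ to row $i$. Such a strand receives $\pi_j\cdots\pi_m$ from $u_\mu$. If $i<j$, it also receives $\pi_i\cdots\pi_{j-1}$ from $\BE_i$. This proves \eqref{tri}.

The $\theta(\mathsf Y)$ form a basis of $\Sym_\Ba$. So the elements \eqref{tri} with given $\la,\mu$ are linearly independent. They span $\wh\Sc_{\la\mu}$, by Lemma \ref{lead} and induction on the maximal length. Thus $\wh\Phi$ sends a spanning set to a basis.
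\end{proof}

\section{Presentations of cyclotomic $q$-Schur algebras}

\para
We keep $R=\CA$ for the moment, and identify $\wh\CS$ with $\wh\Sc$. Left multiplications pass to the quotient $\He_{n,r}$, so we have a homomorphism
\[
\pr:\wh\Sc\longrightarrow\Sc_{n,r}(\Bm).
\]
On $m_\la\wh\He\cap\wh\He m_\mu$ it is the restriction of the map $\wh\He\to\He_{n,r}$. Consider the relations
\begin{equation*}\tag{C}
\overline\Psi_b\big(\pi_0(\bullet)S_\kappa(\bullet);X_1\big)1_\la=0\qquad(\la\in\vL,\ \ 1\le b\le\la_1,\ \ \kappa\subset(n^b)).
\end{equation*}

\begin{prop}\label{kernel}
The map $\pr$ is surjective. Its kernel is the two-sided ideal $\mathcal I$ generated by the left sides of {\rm(C)}.
\end{prop}

\begin{proof}
\emph{Step 1.} Grade $\wh\He$ by $\deg T_0=\deg Q_k=1$, with $q$ and the other $T_k$ in degree $0$. Let $\He'$ be the Ariki--Koike algebra of level $N+r$ with parameters $(0,\dots,0,Q_1,\dots,Q_r)$. The map $\wh\He\to\He'$ is graded, and it is bijective in degrees less than $N$. Regard $\la,\mu\in\vL$ as $(N+r)$-compositions whose first $N$ components are empty.

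Apply Theorem \ref{DJM} to $\He'$. In degrees less than $N$, it shows that $\wh\Sc_{\la\mu}$ is spanned by the elements $b_{\mathsf S}^*m_\nu b_{\mathsf T}$ of $\wh\He$, where $\nu$ is an $(N+r)$-partition. It also shows that, for those which occur,
\begin{equation}\label{factor}
b_{\mathsf S}^*m_\nu\in m_\la\wh\He\cap\wh\He m_\nu,\qquad m_\nu b_{\mathsf T}\in m_\nu\wh\He\cap\wh\He m_\mu .
\end{equation}
Call $\nu$ \emph{extra} if one of its first $N$ components is non-empty. In that case $m_\nu$ is divisible by $\prod_k(L_1-Q_k)$, so it vanishes in $\He_{n,r}$. The elements with $\nu$ not extra map to the basis of Theorem \ref{DJM} for $\He_{n,r}$. Since $N$ is arbitrary, $\pr$ is surjective. Moreover its kernel, which is graded, is spanned by composites of maps \eqref{factor} through $m_\nu\wh\He$ with $\nu$ extra.

\emph{Step 2.} Fix $N$ and an extra $\nu$. All the maps \eqref{factor} lie in $\wh\Sc(\Bm')$, where
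\[
\Bm'=(n,\dots,n,m_1+n,\dots,m_r+n)\in\ZZ^{N+r}.
\]
Theorem \ref{affine} applies to this algebra, since its proof is not affected by setting the additional parameters equal to $0$. Number the rows so that row $0$ is the last row of the $N$-th component.

Let $i\le0$ be the first non-empty row of $\nu$, and let $\dec\theta\Bg_\Ba$ be a basis element of $\wh\Sc_{\nu\mu}$. The rows of $\Ba$ before the $i$-th are zero, so $\BE_l=1$ for $l<i$. The columns of $\Ba$ with index $\le0$ are also zero. Consider the gap just to the left of the letter $E_0^{(*)}$ of $\BE_i$. Its weight $\rho$ satisfies
\[
\rho_j=0\ \ (j<0),\qquad \rho_0=\nu_i>0,\qquad \rho_j=\mu_j-a_{ij}\ \ (j>0).
\]
So $\rho$ is supported on row $0$ and the rows of $\Bm$.

Now work in $\wh\Sc^{\,\circ}=\wh\Sc(1,m_1,\dots,m_r)$, with parameters $(0,Q_1,\dots,Q_r)$ and rows $0,1,\dots,m$. The polynomial attached to $E_0$ is $\pi_0$. Put $\epsilon=\sum_{\la_0=0}1_\la$. The space $m_\la\wh\He\cap\wh\He m_\rho$ does not depend on the ambient set of rows. Hence $\epsilon\wh\Sc^{\,\circ}\epsilon=\wh\Sc$, and we have shown that
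\begin{equation}\label{ker}
\operatorname{Ker}\pr=\sum_{\rho_0>0}\epsilon\,\wh\Sc^{\,\circ}\,1_\rho\,\wh\Sc^{\,\circ}\,\epsilon .
\end{equation}
Here the inclusion $\supset$ holds because $m_\rho$ vanishes in $\He_{n,r}$.

\emph{Step 3.} Let $\CL\subset\wh\Sc^{\,\circ}$ be generated by $\CS^0$ and the $E_i^{(a)},F_i^{(a)}$ with $i\ge1$. It commutes with $\epsilon$. Let $\rho_0=b>0$. In a basis element of $1_\rho\wh\Sc^{\,\circ}\epsilon$, column $0$ of $\Ba$ is zero, so the only non-trivial letter with index $0$ is one $E_0^{(b)}$. Using $*$ as well, we get
\[
\epsilon\,\wh\Sc^{\,\circ}1_\rho\,\wh\Sc^{\,\circ}\epsilon\subset\epsilon\,\CL\,\CF_0^{(b)}\,\CL\,\CE_0^{(b)}\,\CL\,\epsilon .
\]
By (R4) and Lemma \ref{moves} (iv), the middle factor $\CL$ is spanned by decorated words in which all letters $E$ stand to the left of all letters $F$. By (R4), the former move to the left past $\CF_0^{(b)}$, and the latter move to the right past $\CE_0^{(b)}$. Hence \eqref{ker} is the ideal of $\wh\Sc$ generated by the spaces $\CF_0^{(b)}\CE_0^{(b)}\epsilon$ with $b\ge1$.

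Let $\la_0=0$. By \eqref{Eop} and \eqref{Fop}, the two letters of $F_0^{(b)}E_0^{(b)}1_\la$ carry the same subset $W$ of $X_1$. So $\CF_0^{(b)}\CE_0^{(b)}1_\la$ is generated, as an $\CS^0$-module, by the elements
\[
\sum_{W\subset X_1,\ |W|=b}\pi_0(W)f(W)\,\zeta(W,X_1-W)\,1_\la=\overline\Psi_b\big(\pi_0(\bullet)f(\bullet);X_1\big)1_\la\qquad(f\in\Sym_b).
\]
By \eqref{schubert}, it is enough to take $f=S_\kappa$ with $\kappa\subset(n^b)$. Thus the kernel is $\mathcal I$.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $R$ be any commutative ring, $q\in R^\times$ and $Q_1,\dots,Q_r\in R$. Let $n,r\ge1$ and $0\ne\Bm\in\ZZ_{\ge0}^r$, and define $\pi_i$ by \eqref{pi}.
\begin{enumerate}
\item The algebra $\Sc_{n,r}(\Bm)$ is presented over $R$ by the generators $1_\la$, $E_i^{(a)}$, $F_i^{(a)}$, $H_j^{(t)}$ and the relations {\rm(R1)--(R7)} and {\rm(C)}.
\item If $[n]!\in R^\times$, it is also presented by the generators $1_\la$, $E_i$, $F_i$, $H_j^{(t)}$ and the relations {\rm(R1)--(R4)} for $a=b=1$, {\rm(T1)--(T4)} and {\rm(C)}.
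\item If $m_1\ge1$, then in {\rm(i)} and {\rm(ii)} the relations {\rm(C)} may be replaced by
\begin{equation*}\tag{C$'$}
H_1^{(t)}1_\la=Q_1^t\,q^{t(\la_1-1)}\qb{\la_1}t\,1_\la .
\end{equation*}
\item If $m_k\ge1$ for all $k$, then {\rm(C$'$)} and the relations {\rm(R7)} with $a=b=t$ express each $H_j^{(t)}$ recursively in the other generators. Hence $\Sc_{n,r}(\Bm)$ is presented on the generators $1_\la,E_i^{(a)},F_i^{(a)}$ alone, and on $1_\la,E_i,F_i$ alone if $[n]!\in R^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Over $\CA$ this is Theorem \ref{affine} together with Proposition \ref{kernel}. The relations have coefficients in $\CA$, so the presented algebra commutes with base change. So does $\Sc_{n,r}(\Bm)$, by Theorem \ref{DJM}.

(ii) By Theorem \ref{affine} and base change, the elements in Proposition \ref{span} form a basis of $\wh\CS$ over $R$. The map $\wh\CS'\to\wh\CS$ of \ref{thin} thus sends a spanning set to a basis, and it is an isomorphism. Now apply (i).

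(iii) We may take $R=\CA$. We have $\pi_0=x-Q_1$. Let $\mathfrak a\subset\Sym_{\la_1}(X_1)$ be the ideal generated by the polynomials in (C). Evaluate at
\[
X_1=\{Q_1,q^2Q_1,\dots,q^{2(\la_1-1)}Q_1\}.
\]
If a non-empty subset $W$ contains $Q_1$, then $\pi_0(W)=0$. Otherwise it contains an element $x$ with $q^{-2}x\in X_1-W$, and then $\zeta(W,X_1-W)=0$. So the evaluation kills $\mathfrak a$.

On the other hand, $\pi_0(\bullet)=\sum_{j\le b}(-Q_1)^{b-j}e_j$ in $\Sym_b$. By \eqref{Psi}, the polynomial in (C) with $\kappa=\emptyset$ is a unit times $e_b(X_1)$ plus a combination of the $e_j(X_1)$ with $j<b$. So $\Sym_{\la_1}/\mathfrak a$ is spanned by $1$, and $\mathfrak a$ is the kernel of the evaluation. The value of $e_t$ at this point is the scalar in (C$'$).

(iv) Each $\pi_i$ has degree $0$ or $1$. Take (R7) with $a=b=t$, and with $f=e_t$ if $\pi_i=1$ and $f=1$ otherwise. The first argument of $\Psi_s$ in the $s$-th term is a combination of the $e_j$ with $j\le s$. For $s=t$, the coefficient of $e_t$ is $1$. The alphabets of the letters are defined by means of $H_i(z)$ only. Since $e_t(-q^2X)=-q^{2t}e_t(X)$ modulo products of lower $e_j(X)$, the element $H_{i+1}^{(t)}$ occurs in this relation exactly once, in the term
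\[
-q^{t(\la_i-\la_{i+1}-t+2)}\,H_{i+1}^{(t)}1_\la .
\]
Everything else involves only $1_\la$, divided powers of $E_i$ and $F_i$, the coefficients of $H_i(z)$, and the $H_{i+1}^{(s)}$ with $s<t$. We solve for $H_{i+1}^{(t)}$ by induction on $i$ and $t$, starting from (C$'$).
\end{proof}

\remarks
(i) On each weight space, $E_i$ and $F_i$ agree with the generators of \cite{W1} up to powers of $q$, which cancel in $E_iF_i$ and $F_iE_i$. The $H_j^{(1)}$ are the elements $\sigma_{(i,k)}$ of \cite{W1}, for which no formula in the generators was given there. Let all $m_k\ge1$, and put $N=\la_i-\la_{i+1}$. Then $H_1^{(1)}1_\la=Q_1q^{\la_1-1}[\la_1]1_\la$, and (T4) gives
\[
H_{i+1}^{(1)}1_\la=q^{-2}H_i^{(1)}1_\la-q^{-N-1}\cdot
\begin{cases}
\big[[H_i^{(1)},E_i],F_i\big]1_\la&\text{if }\pi_i=1,\\[1mm]
\big([E_i,F_i]+Q_{k+1}[N]\big)1_\la&\text{if }\pi_i=x-Q_{k+1}.
\end{cases}
\]
Our list of relations is longer than that of \cite{W1}, and we do not claim that it is minimal.

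(ii) Part (iv) shows in particular that the Chevalley generators, their divided powers and the weight idempotents generate $\Sc_{n,r}(\Bm)$ for every $\Bm\in\ZZ_{>0}^r$. The surjectivity theorems of \cite{W1,W2,W3} are proved for large $\Bm$. For $\Bm=(0,\dots,0,m)$, parts (i) and (ii) present the slim cyclotomic $q$-Schur algebras of \cite{DDY}.

(iii) Let $r=1$. Inverting the central element $L_1\cdots L_n$ turns $\wh\He$ into the affine Hecke algebra, and $\wh\Sc$ into the affine $q$-Schur algebra of \cite{Gr}. So Theorem \ref{affine} also presents the latter, for all $m$ and $n$ and over any ring. The relations are (R1)--(R7) with $\pi_i=1$, together with the invertibility of $e_n(X_1+\dots+X_m)$.

\appendix
\section{Example : $n=r=2$}

\para
Let $\Bm=(2,2)$ and $\la=(1,1,0,0)$. We recover a formula which is obtained in \cite[Appendix B]{W1} by a computation in $\He_{2,2}$. By (C$'$), the element $H_1^{(1)}$ acts as $0$, $Q_1$ and $(1+q^2)Q_1$ on the weights with first entry $0$, $1$ and $2$. Hence
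\[
E_{1,1}1_\la=q^2Q_1E_11_\la,\qquad E_{1,1}F_11_\la=Q_1E_1F_11_\la .
\]
Relation (T4) with $k=0$ gives $E_1F_11_\la=F_1E_11_\la$. With $k=1$ it gives
\[
(1-q^2)Q_1F_1E_11_\la=q^{-1}\big(Q_1-q^2H_2^{(1)}\big)1_\la .
\]
Therefore $H_2^{(1)}1_\la=Q_1\big((q-q^{-1})F_1E_1+q^{-2}\big)1_\la$, which is the polynomial $g^\la_{(2,1)}(F,E)$ found there.

\end{document}
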